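\documentclass{amsart}
\usepackage{amsmath,amssymb,longtable,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\KX{\mathcal{K}_X}
\def\Cl{\operatorname{Cl}}
\def\Spec{\operatorname{Spec}}
\def\div{\operatorname{div}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Terminal Fano $3$-folds with $2$-torus action, by hand]
{On terminal Fano $3$-folds with $2$-torus action:\\ a classification by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

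\begin{abstract}
Bechtold, Hausen, Huggenberger and Nicolussi determined the $47$ families of non-toric terminal $\QQ$-factorial Fano threefolds of Picard number one with an effective two-torus action, using volume bounds for lattice simplices and a computer search. We give a short proof that needs neither. Terminality becomes a set of divisibility relations among the degrees of the Cox ring generators, and we solve these relations directly.
\end{abstract}

\maketitle

\section{The main result}

We consider complex $\QQ$-factorial Fano threefolds $X$ of Picard number one with at most terminal singularities. The toric ones are listed in~\cite{BoBo,Ka}. The next case, where a two-dimensional torus acts effectively, was settled by Bechtold, Hausen, Huggenberger and Nicolussi~\cite[Thm.~1.1]{BHHN}. They describe $X$ by its Cox ring $\mathcal{R}(X)$, which is graded by the divisor class group $\Cl(X)$ and determines $X$. The purpose of this note is a simpler proof of their theorem. We keep their numbering, and we write $u_\varepsilon$ for the element $(u,\overline{\varepsilon})$ of $\ZZ\oplus\ZZ/\tau\ZZ$.

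\begin{theorem}\label{thm:classif}
Up to isomorphism, the non-toric terminal $\QQ$-factorial Fano threefolds $X$ of Picard number one with an effective two-torus action are precisely those in the table below. Here $\Cl(X)=\ZZ\oplus\ZZ/\tau\ZZ$, and $\mathcal{R}(X)$ has generators $T_1,T_2,\ldots$ with the indicated degrees and relations. The last two columns give the anticanonical degree and the Gorenstein index.

{\small
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{rlclcc}
\toprule
No. & relations & $\tau$ & degrees & $(-\KX)^3$ & $\iota(X)$\\
\midrule
\endhead
1 & $T_1T_2+T_3T_4+T_5^2$ & $1$ & $1,1,1,1,1$ & $54$ & $1$\\
2 & $T_1T_2+T_3T_4+T_5^2$ & $1$ & $1,5,2,4,3$ & $729/20$ & $20$\\
3 & $T_1T_2+T_3T_4+T_5^2$ & $5$ & $1_2,1_3,1_1,1_4,1_0$ & $54/5$ & $5$\\
4 & $T_1T_2+T_3T_4+T_5^3$ & $1$ & $1,5,3,3,2$ & $512/15$ & $15$\\
5 & $T_1T_2+T_3T_4+T_5^4$ & $1$ & $1,3,2,2,1$ & $125/3$ & $6$\\
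6 & $T_1T_2+T_3T_4+T_5^4$ & $2$ & $1_1,3_1,2_1,2_1,1_0$ & $125/6$ & $12$\\
7 & $T_1T_2+T_3T_4+T_5^6$ & $1$ & $2,4,3,3,1$ & $343/12$ & $12$\\
8 & $T_1T_2+T_3^2T_4+T_5^2$ & $1$ & $1,3,1,2,2$ & $125/3$ & $6$\\
9 & $T_1T_2+T_3^2T_4+T_5^2$ & $1$ & $1,5,2,2,3$ & $343/10$ & $10$\\
10 & $T_1T_2+T_3^2T_4+T_5^2$ & $1$ & $3,7,4,2,5$ & $1331/84$ & $84$\\
11 & $T_1T_2+T_3^2T_4+T_5^3$ & $1$ & $2,1,1,1,1$ & $81/2$ & $2$\\
12 & $T_1T_2+T_3^2T_4+T_5^3$ & $1$ & $3,3,1,4,2$ & $343/12$ & $12$\\
13 & $T_1T_2+T_3^2T_4+T_5^3$ & $3$ & $2_1,1_2,1_1,1_1,1_0$ & $27/2$ & $6$\\
14 & $T_1T_2+T_3^2T_4+T_5^6$ & $1$ & $3,3,2,2,1$ & $125/6$ & $6$\\
15 & $T_1T_2+T_3^2T_4^2+T_5^2$ & $2$ & $1_1,3_1,1_0,1_0,2_1$ & $64/3$ & $6$\\
16 & $T_1T_2+T_3^2T_4^2+T_5^3$ & $1$ & $3,3,2,1,2$ & $125/6$ & $6$\\
17 & $T_1T_2+T_3^3T_4+T_5^2$ & $1$ & $1,3,1,1,2$ & $128/3$ & $3$\\
18 & $T_1T_2+T_3^3T_4+T_5^2$ & $1$ & $2,4,1,3,3$ & $343/12$ & $12$\\
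19 & $T_1T_2+T_3^3T_4+T_5^2$ & $1$ & $3,7,2,4,5$ & $1331/84$ & $84$\\
20 & $T_1T_2+T_3^3T_4+T_5^2$ & $2$ & $1_1,3_1,1_0,1_0,2_1$ & $64/3$ & $6$\\
21 & $T_1T_2+T_3^3T_4+T_5^4$ & $2$ & $2_1,2_1,1_1,1_1,1_0$ & $27/2$ & $4$\\
22 & $T_1T_2+T_3^3T_4^2+T_5^2$ & $1$ & $3,5,2,1,4$ & $343/15$ & $30$\\
23 & $T_1T_2+T_3^3T_4^3+T_5^2$ & $1$ & $2,4,1,1,3$ & $125/4$ & $4$\\
24 & $T_1T_2+T_3^5T_4+T_5^2$ & $1$ & $2,4,1,1,3$ & $125/4$ & $4$\\
25 & $T_1T_2+T_3^6T_4+T_5^2$ & $1$ & $3,5,1,2,4$ & $343/15$ & $30$\\
26 & $T_1T_2+T_3T_4+T_5^2$, & $2$ & $1_1,1_1,1_0,1_0,1_1,1_0$ & $16$ & $2$\\*
   & $\lambda T_3T_4+T_5^2+T_6^2$ & & & & \\
27 & $T_1T_2T_3+T_4^3+T_5^2$ & $1$ & $1,1,4,2,3$ & $125/4$ & $4$\\
28 & $T_1T_2T_3+T_4^3+T_5^2$ & $1$ & $2,3,1,2,3$ & $125/6$ & $6$\\
29 & $T_1T_2+T_3^3+T_4^2$ & $1$ & $1,5,2,3,1$ & $216/5$ & $5$\\
30 & $T_1T_2+T_3^3+T_4^2$ & $1$ & $1,5,2,3,2$ & $343/10$ & $10$\\
31 & $T_1T_2+T_3^3+T_4^2$ & $1$ & $1,5,2,3,3$ & $512/15$ & $15$\\
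32 & $T_1T_2+T_3^3+T_4^2$ & $1$ & $1,5,2,3,4$ & $729/20$ & $20$\\
33 & $T_1T_2+T_3^4+T_4^2$ & $2$ & $1_1,3_1,1_0,2_1,1_0$ & $64/3$ & $6$\\
34 & $T_1T_2+T_3^4+T_4^2$ & $2$ & $1_1,3_1,1_0,2_1,2_1$ & $125/6$ & $12$\\
35 & $T_1T_2+T_3^5+T_4^2$ & $1$ & $3,7,2,5,1$ & $512/21$ & $21$\\
36 & $T_1T_2+T_3^5+T_4^2$ & $1$ & $3,7,2,5,4$ & $1331/84$ & $84$\\
37 & $T_1T_2+T_3^6+T_4^2$ & $2$ & $2_1,4_1,1_1,3_0,1_0$ & $125/8$ & $8$\\
38 & $T_1T_2+T_3^3+T_4^3$ & $3$ & $1_1,2_2,1_2,1_0,1_0$ & $27/2$ & $6$\\
39 & $T_1T_2+T_3^4+T_4^3$ & $1$ & $5,7,3,4,1$ & $512/35$ & $35$\\
40 & $T_1T_2+T_3^4+T_4^3$ & $1$ & $5,7,3,4,2$ & $729/70$ & $70$\\
41 & $T_1T_2+T_3^3T_4+T_5^4$ & $1$ & $2,2,1,1,1$ & $27$ & $2$\\
42 & $T_1T_2+T_3^4T_4+T_5^3$ & $1$ & $3,3,1,2,2$ & $125/6$ & $6$\\
43 & $T_1T_2+T_3^4T_4^2+T_5^3$ & $1$ & $3,3,1,1,2$ & $64/3$ & $3$\\
44 & $T_1T_2+T_3^5T_4+T_5^3$ & $1$ & $3,3,1,1,2$ & $64/3$ & $3$\\
45 & $T_1T_2+T_3^2+T_4^2$ & $2$ & $2_1,4_1,3_1,3_0,1_0$ & $343/24$ & $24$\\
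46 & $T_1T_2+T_3^3+T_4^2$ & $1$ & $5,7,4,6,1$ & $1331/70$ & $70$\\
47 & $T_1T_2+T_3^3+T_4^2$ & $1$ & $5,7,4,6,3$ & $2197/210$ & $210$\\
\bottomrule
\end{longtable}
}

\noindent
In No.~26, the parameter $\lambda$ runs through $\CC\setminus\{0,1\}$. The varieties of the table are rational and pairwise non-isomorphic, and only No.~1 is smooth.
\end{theorem}

The only earlier proof known to us is the original one. It develops the anticanonical complex and distinguishes eight shapes of the Cox ring, one treated in~\cite{BHHN} and the others in~\cite[Sec.~2.4]{Ni}. The defining data are bounded by means of volume estimates for lattice simplices~\cite{AKN}, and the candidates are then tested by computer.

We work in $\Cl(X)$ instead. In the principal case, $X$ is a hypersurface $xy+f(z_1,z_2,z_3)=0$, say with $\deg x\le\deg y$. The central observation, Lemma~\ref{lem:key}, is that apart from Nos.~1 and~3, terminality forces
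$$
\deg y \ = \ \deg z_1+\deg z_2, \qquad \deg f \ = \ n_1\deg z_1 \ = \ n_2\deg z_2
$$
for suitably named variables and integers $n_1,n_2$. Hence $1/2\le 1/n_1+1/n_2<1$, and the list comes from the solutions of this inequality. Besides textbook facts on singularities, we use two results: the description of Cox rings in complexity one~\cite{HaHe,HaSu} and the classical terminal lemma~\cite{MoSt,Wh}. Nothing is taken from~\cite{BHHN} or~\cite{Ni}, and no machine computation is involved.

Several ingredients have precedents. Proposition~\ref{prop:local} is a special case of the classification of terminal threefold singularities~\cite{Mo,Re}; see~\cite{BrHa} for canonical singularities with a two-torus action. We prove it directly, combining Reid's tools of monomial valuations and Du Val sections~\cite{Re} with a counting argument. The shapes in Proposition~\ref{prop:shapes} were obtained by lattice point arguments in~\cite{BHHN,Ni}. Divisibility of degrees and unit fractions appear in the computer classification of the Gorenstein case by B\"auerle and Hausen~\cite{BaHa}, and Ghirlanda~\cite{Gh} tests terminality of toric varieties in their local class groups.

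\tableofcontents

\section{Discrepancies of the local models}

This section determines the terminal quotients of the hypersurfaces $xy+z^p+t^q=0$. We use the following known facts.
\begin{itemize}
\item[(F1)] Let a finite group $G$ act freely in codimension one on a normal Gorenstein variety $U$. If $U/G$ is terminal, then so is $U$. If $S\subseteq U$ is an invariant Cartier divisor and $(U,S)$ is purely log terminal (plt), then so is $(U/G,S/G)$; see~\cite[Prop.~5.20]{KoMo}.
\item[(F2)] Terminal threefold singularities are isolated, and the Gorenstein ones are hypersurface singularities; see~\cite[Cor.~5.18 and~5.38]{KoMo}.
\item[(F3)] If $S$ is a normal, log terminal Cartier divisor on a normal Gorenstein variety $U$, then $(U,S)$ is plt near $S$; see~\cite[Thm.~5.50]{KoMo}.
\item[(F4)] \emph{The terminal lemma.} Let a finite abelian group $G$ act diagonally on $\CC^3$, freely in codimension one. Then $\CC^3/G$ is terminal if and only if each of the three weights generates the character group and two of them add up to zero; see~\cite{MoSt,Wh}. In that case the Gorenstein index is the order of $G$.
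\end{itemize}

\begin{setting}\label{set:local}
Let $U=V(xy+z^p+t^q)\subseteq\CC^4$ with $p,q\ge1$. Let a finite abelian group $G$ with character group $\Gamma$ act on $x,y,z,t$ with weights $a,b,c,e\in\Gamma$ such that
$$
d \ := \ a+b \ = \ pc \ = \ qe.
$$
Assume that the action on $U$ is free in codimension one, and put $Y:=U/G$.
\end{setting}

\begin{definition}
We say that $Y$ is of \emph{type I, II} or \emph{III} if, possibly after exchanging $(z,p,c)$ and $(t,q,e)$, each of $a,b,c$ generates $\Gamma$ and the respective condition holds:
\begin{itemize}
\item[I.] $e=0$;
\item[II.] $d\ne0$, $q=1$ and $c\in\{-a,-b\}$;
\item[III.] $p=2$, $q\ge3$ is odd, and $(a,b,c,e)=(1,1,3,2)$ for an identification $\Gamma=\ZZ/4\ZZ$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:types}
Among the three types, type~I is characterized by $d=0$. In types~II and~III, neither $c$ nor $e$ equals $a$ or $b$. For type~III this is evident. In type~II, we have $e=a+b$ with $a,b\neq0$. Moreover, $c\in\{a,b\}$ would give $a+b=0$ or $|\Gamma|\le2$, and thus $d=0$.
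\end{remark}

\begin{proposition}\label{prop:local}
In Setting~\ref{set:local}, the variety $Y$ is terminal if and only if it is of type I, II or III. Its Gorenstein index is then $|\Gamma|$.
\end{proposition}

The canonical sheaf of $U$ is generated by $\omega:=x^{-1}dx\wedge dz\wedge dt$, which has weight $c+e$. For $g\in G$, we write its eigenvalues on $x,y,z,t$ as $\exp(2\pi i\alpha_j)$ with $0\le\alpha_j<1$, where $j=1,\ldots,4$. Note that $\alpha_1+\alpha_2$, $p\alpha_3$ and $q\alpha_4$ are congruent modulo~$\ZZ$.

\begin{lemma}\label{lem:valuation}
Let $p,q\ge2$ and let $Y$ be terminal.
\begin{enumerate}
\item Each of $a,b$ generates $\Gamma$, and $c,e$ together generate $\Gamma$.
\item If $g\in G$ has $\alpha_3,\alpha_4>0$ and $\alpha_3+\alpha_4\le1$, then
$$
0 \ < \ \min(p\alpha_3,q\alpha_4) \ = \ \alpha_1+\alpha_2-1 \ < \ 1.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The set $U\setminus\{0\}$ is smooth and carries a fixed point free $\CC^*$-action commuting with $G$. A point with nontrivial $G$-isotropy would lie on a curve of such points. As $G$ contains no reflections, $Y$ would be singular along a curve. So $G$ acts freely on $U\setminus\{0\}$. This set meets the $x$-axis, the $y$-axis and the $(z,t)$-plane, which gives~(i).

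For~(ii), put $\mu:=\min(p\alpha_3,q\alpha_4)$. By~(i), we have $\alpha_1,\alpha_2>0$. If the assertion fails, then $\mu\ge\alpha_1+\alpha_2$. Let $\nu$ be the monomial valuation of $\CC(U)=\CC(x,z,t)$ with weights $(\mu-\alpha_2,\alpha_3,\alpha_4)$. These are positive, and so is $\nu(y)=\alpha_2$. The weight vector is congruent to $(\alpha_1,\alpha_3,\alpha_4)$ modulo $\ZZ^3$, so it is a one-parameter subgroup of the torus $(\CC^*)^3/G$. Thus $\nu$ restricts to $m\operatorname{ord}_E$ on $\CC(Y)$, with an integer $m\ge1$ and a toric divisor $E$ lying over the origin. The invariant form $\omega/(zt)$ of the torus has a simple pole along $E$. Hence $E$ has discrepancy $\nu(zt)/m-1\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
In all three types, $c+e$ generates $\Gamma$, which gives the index. Type~II is terminal by~(F4), applied to the coordinates $x,y,z$. In types~I and~III, the action on $U\setminus\{0\}$ is free. Put $\ell:=z$ in type~I and $\ell:=x-y$ in type~III. Then $S:=U\cap V(\ell)$ has at most a Du Val singularity, so $(Y,S/G)$ is plt by~(F3) and~(F1). Since $\omega/\ell$ is invariant, $\mathcal{K}_Y+S/G$ is Cartier. The discrepancies of exceptional divisors for this pair are therefore nonnegative integers. As $S$ contains the origin, $Y$ is terminal.

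Conversely, let $Y$ be terminal. If one exponent is one, say $q=1$, then $e=a+b$ and~(F4) gives type~I or~II. So let $p,q\ge2$. By Lemma~\ref{lem:valuation}, the group $G$ is cyclic, say of order $n$. Let $G_0\subseteq G$ be the kernel of $d$, let $h$ be its order and put $s:=n/h$.

For a generator $g$ of $G_0$, the numbers $p\alpha_3,q\alpha_4$ are integers. If both were positive, then $g$ or $g^{-1}$ would violate Lemma~\ref{lem:valuation}~(ii). So we may assume that $G_0$ acts trivially on~$t$. Then $\ker c\subseteq G_0\subseteq\ker e$, and hence $c$ generates $\Gamma$. It follows that $h$ divides $p$. Moreover, $\alpha_4\in\frac1s\ZZ$ for all $g\in G$. If $s=1$, we have type~I.

Let $s\ge2$. We count the $h$ elements $g\in G$ with $\alpha_1+\alpha_2\equiv 1/s$ modulo $\ZZ$. All of them have $\alpha_3,\alpha_4>0$, and they are of two kinds.
\begin{itemize}
\item Suppose $\alpha_3+\alpha_4\le1$. Since $q\alpha_4\ge2/s$, Lemma~\ref{lem:valuation}~(ii) gives $p\alpha_3=1/s=h/n$. This forces $p=h$ and $\alpha_3=1/n$. There is at most one such $g$.
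\item Suppose $\alpha_3+\alpha_4>1$. The lemma, applied to $g^{-1}$, gives $\alpha_1+\alpha_2=h/n$. Thus $1\le n\alpha_1\le h-1$. For different $g$, the integers $n\alpha_1$ are different and congruent modulo $s$. There are at most $h/2$ such $g$.
\end{itemize}
So the first kind occurs, and $2\le p=h\le1+h/2$. Thus $p=h=2$, and the element $g$ of the second kind has
$$
\alpha_1=\alpha_2=\frac1{2s},\qquad \alpha_3=\frac1{2s}+\frac12.
$$
If $s>2$, then $g^2$ has $\alpha_1=\alpha_2=\alpha_3=1/s$ and $0<\alpha_4\le1-1/s$, which contradicts Lemma~\ref{lem:valuation}~(ii). Hence $s=2$, and $g$ exhibits type~III.
\end{proof}

\section{Threefolds with torus action of complexity one}

We recall the Cox rings in question and reduce them to three shapes. Let $K=\ZZ\oplus K^{\rm tor}$ with a finite abelian group $K^{\rm tor}$ of order $\tau$. The \emph{size} of $w=(u,\eta)\in K$ is $|w|:=\tau u$. It is additive in $w$, and for $u>0$ it is the order of $K/\ZZ w$. We say that $v$ \emph{divides} $w$ if $w\in\ZZ v$, and that $v,w$ are \emph{coprime} if they generate $K$.

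\begin{construction}\label{constr}
Let $r\ge2$. Choose monomials $M_0,\ldots,M_r$ in $T_1,\ldots,T_{r+3}$, each of total degree at least two, no two of which share a variable. Choose pairwise linearly independent $v_0,\ldots,v_r\in\CC^2$ and put
$$
R \ := \ \CC[T_1,\ldots,T_{r+3}]\big/\bangle{\textstyle\sum\lambda_iM_i;\ \sum\lambda_iv_i=0}.
$$
Choose degrees $w_j=\deg T_j\in K$ of positive size such that all $M_i$ have the same degree $d\in K$. Let $L\subseteq\ZZ^{r+3}$ be spanned by the differences of the exponent vectors of the $M_i$. We require:
\begin{itemize}
\item[(C1)] any $r+2$ of the $w_j$ generate $K$;
\item[(C2)] the degree map $\ZZ^{r+3}/L\to K$ is injective on the torsion subgroup.
\end{itemize}
With $H:=\Spec\CC[K]$, we put $X:=(\Spec R\setminus\{0\})/H$.
\end{construction}

The following is the case of dimension three and Picard number one of~\cite[Thm.~1.3]{HaSu} and~\cite[Thms.~1.4,~1.5, Sec.~2]{HaHe}; see also~\cite[Sec.~3.4, Thm.~4.4.1.6]{ADHL}. These references use a matrix $P$ whose rows form a basis of the kernel of $\ZZ^{r+3}\to K$. Condition~(C1) says that the columns of $P$ are primitive, and~(C2) that its first rows can be taken to be a basis of $L$.

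\begin{theorem}\label{thm:cox}
Construction~\ref{constr} yields precisely the non-toric normal rational $\QQ$-factorial projective threefolds of Picard number one with an effective two-torus action. Moreover:
\begin{enumerate}
\item $\Cl(X)=K$, $\mathcal{R}(X)=R$ and $-\KX=\sum w_j-(r-1)d$. The variety $\Spec R$ is a normal complete intersection, on which $H$ acts freely in codimension one.
\item The $T_j$ define pairwise different prime divisors on $X$. The $M_i$ span a pencil that defines the rational quotient of $X$ by the torus, and the $\div(M_i)$ are precisely its members that are not prime divisors.
\end{enumerate}
\end{theorem}

\begin{definition}
A variable $T_j$ is \emph{pure} if one of the $M_i$ is a power of $T_j$. The \emph{chart} of a non-pure variable $T_j$ is the open set $\{T_j\ne0\}\subseteq X$.
\end{definition}

The chart of $T_j$ equals $U_j/G_j$, where $U_j\subseteq\CC^{r+2}$ arises by setting $T_j=1$ in the relations and $G_j\subseteq H$ is the kernel of $w_j$. The group $G_j$ has character group $K/\ZZ w_j$ and acts freely in codimension one. If $X$ is terminal, then~(F1) and~(F2) show that $U_j$ has at most an isolated hypersurface singularity at the origin.

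\begin{proposition}\label{prop:shapes}
If $X$ is terminal, then, with suitable names for the variables, the monomials $M_0,\ldots,M_r$ have one of the following shapes:
\begin{itemize}
\item[(a)] $xy,\ z_1^l,\ z_2^pz_3^q$, where $l\ge2$, $p\ge1$, $q\ge0$ and $p+q\ge2$;
\item[(b)] $x_1x_2x_3,\ z^p,\ t^q$, where $p,q\ge2$;
\item[(c)] $x_1x_2,\ x_3x_4,\ z^p,\ t^q$, where $p,q\ge2$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $U_j$ is presented as in Construction~\ref{constr} by $k$ monomials of degree at least two in $k+1$ variables. Its embedding dimension at the origin is $k+1$, so $k\le3$. If $k=3$, then the monomials are $xy,z^p,t^q$. Indeed, an unused variable, or a monomial $x^uy^v$ with $u\ge1$ and $v\ge2$, would produce a singular coordinate axis.

If some variable occurs in no $M_i$, then its chart has $k=r+1$, and we get~(a) with $q=0$. If some $M_i$ involves three variables, then their charts have $k=r+1$, and we get~(b). Otherwise, two monomials involve two variables each, and the remaining variables are pure. If one of these two is $z_2^pz_3^q$ with $p\ge2$, then the chart of $z_3$ gives~(a). If they are $x_1x_2$ and $x_3x_4$, we eliminate $x_2$ in the chart of $x_1$. Then $k=r$, and we get~(a) or~(c).
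\end{proof}

\begin{remark}\label{rem:shapes}
Let $X$ be of shape (a), (b) or (c).
\begin{enumerate}
\item The class $-\KX$ has positive size, so $X$ is Fano. Every chart is a quotient of $\CC^3$ as in~(F4) or, after rescaling variables, is as in Setting~\ref{set:local}.
\item Write the last two monomials as $N_1^\gamma,N_2^\gamma$ with $\gamma$ maximal. Each other monomial has a variable of exponent one, whose basis vector can be eliminated from $\ZZ^{r+3}/L$. Therefore~(C2) means that $\deg N_1-\deg N_2$ has order exactly $\gamma$. In particular, $\gamma$ divides $\tau$.
\item If two of the $M_i$ vanish at a point, then all do. So the charts cover $X$, unless $r=2$ and two variables $T_i,T_j$ are pure. At the remaining points, $T_iT_j\ne0$ and the other three variables vanish. There $X$ is locally analytically the quotient of $\CC^3$, with these three coordinates, by the group with character group $K/\bangle{w_i,w_j}$.
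\end{enumerate}
\end{remark}

\section{Structure of the degrees}

Shape~(a) accounts for $44$ of the $47$ families. Here we derive the relations among its degrees.

\begin{setting}\label{set:hyp}
Let $X$ be of shape~(a), with relation $xy+f$, where $f=z_i^l+z_j^pz_k^q$ and $\{i,j,k\}=\{1,2,3\}$. The degrees of $x,y,z_1,z_2,z_3$ are denoted by $(a,b;c_1,c_2,c_3)$, so that $d=a+b$. We arrange $|a|\le|b|$. If $p=q=1$, we also arrange $|c_j|,|c_k|\le|b|$, exchanging the roles of $xy$ and $z_jz_k$ if necessary. One of $z_1,z_2,z_3$ is called \emph{good} if its degree divides the degree of a second one and is coprime to that of the third.
\end{setting}

\begin{lemma}\label{lem:crit}
In Setting~\ref{set:hyp}, the variety $X$ is terminal if and only if:
\begin{itemize}
\item[(T1)] each of $a,b$ is coprime to every $c_i$ and divides some sum $c_i+c_j$ with $i\ne j$;
\item[(T2)] the chart of every non-pure $z_k$ is of type I, II or III.
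\end{itemize}
Given~{\rm(T1)}, the chart of a non-pure $z_k$ is of type~I if and only if $z_k$ is good. If $X$ is terminal, then $c_k$ divides $d$ if and only if $z_k$ is pure or has a chart of type~I, and in that case $2|c_k|\le|d|$.
\end{lemma}

\begin{proof}
By~(F4) and Proposition~\ref{prop:local}, the two conditions express terminality of the charts. Points outside the charts occur only if two variables, say $z_1,z_2$, are pure. Then~(T1) and~(T2) show that each of $a,b,c_3$ generates $K/\bangle{c_1,c_2}$. Since $a+b$ vanishes in this group, these points are terminal by~(F4).

The statements on type~I follow from its definition and Remark~\ref{rem:types}. Suppose that $c_k$ divides $d$. If $z_k$ occurs in $f$, then $|c_k|<|d|$. If not, then $z_k$ is good, so $c_k$ divides the degree of a variable occurring in $f$. In both cases, $2|c_k|\le|d|$.
\end{proof}

\begin{lemma}\label{lem:key}
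Let $X$ in Setting~\ref{set:hyp} be terminal. Then either all five degrees have the same size or, after renumbering the $z_i$, there are integers $n_1,n_2\ge2$ with
\begin{equation}\label{eq:key}
b=c_1+c_2,\qquad d=n_1c_1=n_2c_2,\qquad K=\bangle{c_1,c_2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $|c_i|\le|b|$ for all $i$. By~(T1), we may assume that $c_1+c_2$ equals $b$ or $2b$. In the latter case, $|c_1|=|b|$. As $b,c_1$ generate $K$, all sizes are then multiples of $|b|$, and so the five degrees have the same size.

Suppose next that $|c_3|>|b|$. Since $|b|\ge|d|/2$, the variable $z_3$ has exponent at most one in $f$, and its chart is of type~II or~III. Type~II would require a monomial $z_jz_3$ in $f$, contrary to Setting~\ref{set:hyp}. In type~III, we have $c_1+c_2=b+mc_3$ with $m\in\ZZ$. Both $z_1$ and $z_2$ have exponent at least two, so $0<|c_1|+|c_2|\le|d|\le2|b|$. This forces $m=0$.

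It remains to consider $b=c_1+c_2$. Then $K=\bangle{b,c_1}=\bangle{c_1,c_2}$. Since $c_2\equiv b$ modulo $c_1$, Remark~\ref{rem:types} shows that $z_1$ cannot have a chart of type~II or~III. By Lemma~\ref{lem:crit}, we get $d=n_1c_1$ with $n_1\ge2$. The same argument applies to $z_2$.
\end{proof}

\begin{remark}\label{rem:pairs}
Assume~\eqref{eq:key}. Then $0<|a|\le|b|$ means $1/2\le1/n_1+1/n_2<1$. Up to order, $(n_1,n_2)$ is therefore one of
$$
(2,n)\ \text{ with } n\ge3,\qquad (3,3),\quad(3,4),\quad(3,5),\quad(3,6),\quad(4,4).
$$
Put $\delta:=\gcd(n_1,n_2)$. The group $K$ is a quotient of $\ZZ^2/\ZZ(n_1,-n_2)$ by a finite subgroup. So $K^{\rm tor}$ is cyclic, $\tau$ divides $\delta$, and the $\ZZ$-parts of $c_1,c_2$ are $n_2/\delta$, $n_1/\delta$.
\end{remark}

\section{The terminal Fano threefolds}

We now solve the divisibility relations. Three propositions treat shape~(a), and one each treats the shapes~(b) and~(c). The numbers refer to Theorem~\ref{thm:classif}, up to renaming the variables and applying an automorphism of $K$.

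\begin{proposition}\label{prop:equal}
In Setting~\ref{set:hyp}, the terminal varieties whose five degrees have the same size are Nos.~1 and~3.
\end{proposition}

\begin{proof}
We may assume that $f$ is $z_1^2+z_2z_3$ or $z_1^2+z_2^2$. As $a,c_1$ are coprime, we can write $K=\ZZ\oplus\ZZ/\tau\ZZ$ with $c_1=1_0$ and $a=1_1$. We identify $K/\ZZ1_i$ with $\ZZ/\tau\ZZ$ by $1_j\mapsto j-i$. By~(T1) and~(T2), the elements $a$, $c_3$ and one of $c_1,c_2$ are pairwise coprime. Hence $\tau$ is odd, and Remark~\ref{rem:shapes}~(ii) leaves $f=z_1^2+z_2z_3$. Thus $b=1_{-1}$, $c_2=1_j$ and $c_3=1_{-j}$ for some $j$.

For $\tau=1$, this is No.~1. Let $\tau>1$. The chart of $x$ has weights $(-1,j-1,-j-1)$, so~(F4) gives $j=\pm2$, say $j=2$. The chart of $z_2$ has coordinates $x,y,z_1$ of weights $(-1,-3,-2)$. These are units and two of them add up to zero, so $\tau=5$. This is No.~3. The charts of $y$ and $z_3$ have weights $(1,3,-1)$ and $(3,1,2)$, so all four charts are terminal.
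\end{proof}

\begin{proposition}\label{prop:nondiv}
In Setting~\ref{set:hyp}, the terminal varieties satisfying~\eqref{eq:key} such that $c_3$ does not divide $d$ are Nos.~2, 10, 12, 19, 32 and~36.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:crit}, the chart of $z_3$ is of type~III or~II.

\emph{Type III.} Number $z_1,z_2$ so that $(c_1,c_2)$ becomes $(3,2)$ in $K/\ZZ c_3=\ZZ/4\ZZ$. As $d$ becomes $2$, we have $n_1\equiv2$ modulo $4$, and $n_2$ is odd. The number $\tau$ divides $n_2$ and $|c_3|=4$, so $K=\ZZ$ and $c_3=4$. By Remark~\ref{rem:pairs}, either $(n_1,n_2)=(6,3)$ or $n_1=2$. In the latter case, $a$ is odd and $(c_1,c_2)=(a+2,2)$. By~(T1), $a$ divides $4$ or $6$, so $a\in\{1,3\}$. Since $z_1$ has exponent two and $z_2$ has exponent at least three in $f$, the possibilities are:
$$
\begin{array}{ll}
(3,3;1,2,4): & z_1^2z_3+z_2^3\ \ (\text{No.~12}),\\
(1,5;3,2,4): & z_1^2+z_2^3\ \ (\text{No.~32}),\\
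(3,7;5,2,4): & z_1^2+z_2^5\ \ (\text{No.~36}),\qquad z_1^2+z_2^3z_3\ \ (\text{No.~19}).
\end{array}
$$

\emph{Type II.} We may assume $f=z_1^{n_1}+z_2z_3^q$ with $q\ge1$. By Lemma~\ref{lem:crit}, the variable $z_2$ is good. If $c_2$ divides $c_1$, then it generates $K$. So in any case $c_3=mc_2$, and $n_2=qm+1$. Here $m\ge2$, because $c_3$ does not divide $d$. Each of $b,c_1$ generates $K/\ZZ c_3$. Hence $n_1b\equiv(n_1+1)c_2$ and $n_1c_1\equiv c_2$ have the same order $m$ in this group. Thus
\begin{equation}\label{eq:gcd}
\gcd(n_1+1,m)=1.
\end{equation}

If $q=1$, then $|c_3|\le|b|$ by Setting~\ref{set:hyp}, which means $n_1(m-1)\le m+1$. So $(n_1,m)$ is $(2,2)$, $(2,3)$ or $(3,2)$, and~\eqref{eq:gcd} leaves $(2,2)$. This is No.~2, with degrees $(1,5;3,2,4)$.

If $q\ge2$, then $n_2=5$ or $n_2\ge7$. The pair $(n_1,n_2)=(3,5)$ has $m=2$ and violates~\eqref{eq:gcd}. So $n_1=2$ and $m\ne3$. Modulo $a=c_1-c_2$, the element $c_2$ is a generator, and the sums in~(T1) are $2c_2$ and $(m+1)c_2$. Therefore
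$$
\tfrac12(qm-1)|c_2| \ = \ |a| \ \le \ m+1.
$$
If $qm$ is odd, then $q\ge3$ and $m\ge5$, and the inequality fails. If $qm$ is even, then $K=\ZZ$ and $c_2=2$, which forces $q=m=2$. This is No.~10, with degrees $(3,7;5,2,4)$.

Conversely, the three systems of degrees satisfy~(T1), and hence~(C1). In each of the six cases, $\gamma=1$, the chart of $z_3$ has the stated type, and every other non-pure $z_i$ is good. So these varieties exist and are terminal.
\end{proof}

\begin{proposition}\label{prop:div}
In Setting~\ref{set:hyp}, the terminal varieties satisfying~\eqref{eq:key} such that $c_3$ divides $d$ are the following $37$.

{\small
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{longtable}{clll}
\toprule
$\tau$ & $(a,b;c_1,c_2,c_3)$ & good & $f$ and number\\
\midrule
\endhead
$1$ & $(1,3;2,1,1)$ & $z_2,z_3$ & $z_1^2+z_2^3z_3\ (17)$\\
$1$ & $(1,3;2,1,2)$ & all & $z_2^4+z_1z_3\ (5)$, \ $z_1^2+z_2^2z_3\ (8)$\\
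$1$ & $(1,5;3,2,1)$ & $z_3$ & $z_1^2+z_2^3\ (29)$\\
$1$ & $(1,5;3,2,2)$ & $z_2,z_3$ & $z_1^2+z_2^2z_3\ (9)$, \ $z_1^2+z_2^3\ (30)$\\
$1$ & $(1,5;3,2,3)$ & $z_1,z_3$ & $z_2^3+z_1z_3\ (4)$, \ $z_2^3+z_1^2\ (31)$\\
$1$ & $(2,4;3,1,1)$ & $z_2,z_3$ & $z_1^2+z_2^3z_3^3\ (23)$, \ $z_1^2+z_2^5z_3\ (24)$\\
$1$ & $(2,4;3,1,3)$ & all & $z_2^6+z_1z_3\ (7)$, \ $z_1^2+z_2^3z_3\ (18)$\\
$1$ & $(3,7;5,2,1)$ & $z_3$ & $z_1^2+z_2^5\ (35)$\\
$1$ & $(3,5;4,1,2)$ & $z_2,z_3$ & $z_1^2+z_2^2z_3^3\ (22)$, \ $z_1^2+z_2^6z_3\ (25)$\\
$1$ & $(5,7;6,1,4)$ & $z_2$ & $z_1^2+z_3^3\ (46)$\\
$1$ & $(1,2;1,1,1)$ & all & $z_1^3+z_2^2z_3\ (11)$\\
$1$ & $(5,7;4,3,1)$ & $z_3$ & $z_1^3+z_2^4\ (39)$\\
$1$ & $(5,7;4,3,2)$ & $z_3$ & $z_1^3+z_2^4\ (40)$\\
$1$ & $(5,7;4,3,6)$ & $z_2$ & $z_1^3+z_3^2\ (47)$\\
$1$ & $(3,3;2,1,1)$ & $z_2,z_3$ & $z_1^3+z_2^4z_3^2\ (43)$, \ $z_1^3+z_2^5z_3\ (44)$\\
$1$ & $(3,3;2,1,2)$ & all & $z_2^6+z_1^2z_3\ (14)$, \ $z_1^3+z_2^2z_3^2\ (16)$, \ $z_1^3+z_2^4z_3\ (42)$\\
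$1$ & $(2,2;1,1,1)$ & all & $z_1^4+z_2^3z_3\ (41)$\\
\midrule
$2$ & $(1_1,3_1;2_1,1_0,1_0)$ & $z_2,z_3$ & $z_1^2+z_2^2z_3^2\ (15)$, \ $z_1^2+z_2^3z_3\ (20)$, \ $z_1^2+z_2^4\ (33)$\\
$2$ & $(1_1,3_1;2_1,1_0,2_1)$ & $z_1,z_3$ & $z_2^4+z_1z_3\ (6)$, \ $z_2^4+z_1^2\ (34)$\\
$2$ & $(2_1,4_1;3_1,1_0,1_1)$ & $z_3$ & $z_1^2+z_2^6\ (37)$\\
$2$ & $(2_1,4_1;3_1,1_0,3_0)$ & $z_2$ & $z_1^2+z_3^2\ (45)$\\
$3$ & $(1_2,2_1;1_1,1_0,1_0)$ & $z_2,z_3$ & $z_1^3+z_2^2z_3\ (13)$, \ $z_1^3+z_2^3\ (38)$\\
$2$ & $(2_1,2_1;1_1,1_0,1_0)$ & $z_2,z_3$ & $z_1^4+z_2^3z_3\ (21)$\\
\bottomrule
\end{longtable}
}
\end{proposition}

\begin{proof}
Assume $n_1\le n_2$. We determine in turn the $\ZZ$-parts of the degrees, their torsion parts, and $f$.

\emph{Step 1.} Divisibility and coprimeness pass to $K/K^{\rm tor}=\ZZ$. In this step, we replace all degrees by their $\ZZ$-parts. Note that $c_3$ is a proper divisor of $d$.

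For $n_1=2$, we have $c_2\in\{1,2\}$, $c_1=a+c_2$ and $d=2a+2c_2$. Suppose $a\ge3$. Being coprime to $c_2$, the number $a$ does not divide $c_1+c_2$. By~(T1), it divides $c_2+c_3$. In particular $c_3\ne c_1=d/2$. So $c_3\le d/3$ and
$$
c_2+c_3 \ \le \ (2a+5c_2)/3 \ < \ 2a.
$$
Hence $a=c_2+c_3$. Now $c_3$ is coprime to $c_2$ and divides $d=2c_3+4c_2$, so it divides~$4$. We obtain $(3,7;5,2,1)$, $(3,5;4,1,2)$ and $(5,7;6,1,4)$.

The case $n_1=2$, $a\le2$ and the other five pairs of Remark~\ref{rem:pairs} give eight possibilities for $(a,b;c_1,c_2)$. We list them with the proper divisors $c_3$ of $d$ that satisfy~(T1):
$$
\begin{array}{ll@{\qquad}ll}
(1,3;2,1): & 1,2; & (5,7;4,3): & 1,2,6;\\
(1,5;3,2): & 1,2,3; & (7,8;5,3): & \text{none};\\
(2,4;3,1): & 1,3; & (3,3;2,1): & 1,2;\\
(1,2;1,1): & 1; & (2,2;1,1): & 1.
\end{array}
$$
Altogether these are the $17$ systems in the upper part of the table.

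\emph{Step 2.} Let $\tau>1$. Then $\gcd(n_1,n_2)>1$, and in each such case $n_1$ divides $n_2$. So we can write $K=\ZZ\oplus\ZZ/\tau\ZZ$ with $c_2=1_0$ and $c_1=(n_2/n_1)_1$. Then $a=m_{-1}$ for some $m\ge1$, and $u_\varepsilon\mapsto u+m\varepsilon$ identifies $K/\ZZ a$ with $\ZZ/m\tau\ZZ$. By~(T1), the image of $c_3$ is a unit, and two of the images of $c_1,c_2,c_3$ add up to zero. With the $\ZZ$-parts from Step~1, this leaves:
$$
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|c|c|c|c|l}
(n_1,n_2) & \tau & a & c_1 & \text{image of } c_1 & c_3\\
\hline
(2,4) & 2 & 1_1 & 2_1 & 1 \bmod 2 & 1_0,\ 2_1\\
(2,6) & 2 & 2_1 & 3_1 & 1 \bmod 4 & 1_1,\ 3_0\\
(3,3) & 3 & 1_2 & 1_1 & 2 \bmod 3 & 1_0,\ 1_1\\
(4,4) & 2 & 2_1 & 1_1 & 3 \bmod 4 & 1_0,\ 1_1\\
\hline
(2,8) & 2 & 3_1 & 4_1 & 1 \bmod 6 & 2_1\\
(2,12) & 2 & 5_1 & 6_1 & 1 \bmod 10 & 4_1\\
(3,6) & 3 & 3_2 & 2_1 & 5 \bmod 9 & 1_1,\ 2_2\\
(4,4) & 4 & 2_3 & 1_1 & 3 \bmod 8 & 1_2,\ 1_3
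\end{array}
$$
In the last four rows, no $c_i$ divides another one. This is impossible, since some $z_i$ is non-pure and hence good. In the third and in the fourth row, the two choices differ by exchanging $z_1$ and $z_2$. We are left with the six systems in the lower part of the table.

\emph{Step 3.} All $23$ systems satisfy~(T1), and hence~(C1). By Lemma~\ref{lem:crit}, a binomial $f=z_i^l+z_j^pz_k^q$ of degree $d$ yields a terminal variety if and only if its non-pure variables are good and the order condition of Remark~\ref{rem:shapes}~(ii) holds. So we solve $lc_i=pc_j+qc_k=d$, keeping pure every variable that is not good.

For $\tau=1$, the order condition is $\gcd(l,p,q)=1$. For $\tau>1$, it discards only $z_1^4+z_2^2z_3^2$ and $z_1^4+z_2^4$ in the last row. The solutions are those in the table, up to exchanging variables of equal degree.
\end{proof}

In the shapes~(b) and~(c), we denote the degrees of $x_i,z,t$ by $a_i,c,e$. Since $p,q\ge2$, a terminal chart is of type~I or~III.

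\begin{proposition}\label{prop:b}
The terminal varieties of shape~(b) are Nos.~27 and~28.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:local}, the $a_i$ are pairwise coprime, and each is coprime to $c$ or to $e$. If a prime $\ell$ divides $\tau$, then $K/\ell K\cong\FF_\ell^2$, and every coprime pair maps to a basis.

Suppose that the chart of $x_1$ is of type~III, with $p=2$ and $q$ odd. Then $\tau$ divides $|a_1|=4$, and $e=2c-(q-1)e$ lies in $2K$. If $\tau>1$, then $e$ is coprime to no element, so $a_1,a_2,a_3,c$ give four different nonzero vectors in $\FF_2^2$, which is absurd. Thus $K=\ZZ$, $a_1=4$, and $a_2\equiv a_3\equiv-c$ modulo $4$ are odd. Say $a_2\le a_3$. The chart of $x_3$ is of type~I, so $a_3$ divides $d$, and hence $a_2+4$. If $a_3=a_2+4$, then $c=d/2=a_3$, contrary to the congruence. So $a_2=a_3=1$, and we obtain No.~27.

Now suppose that all charts are of type~I, and let $a_3$ have the largest size among the $a_i$. We may assume that $a_3$ divides $e$ and is coprime to $c$. From $|e|\le|d|/2<2|a_3|$ we get $a_3=e$, so $c,e$ are coprime. One of $c,e$ is divisible by two of the $a_i$, and would vanish in $K/\ell K$ for a prime $\ell$ dividing $\tau$. Hence $K=\ZZ$. The $a_i$ are pairwise coprime and divide their sum $d$, so they are $1,1,1$ or $1,1,2$ or $1,2,3$. By Remark~\ref{rem:shapes}~(ii), the divisors $p,q\ge2$ of $d$ are coprime. So $d=6$, and we obtain No.~28.

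Conversely, both sets of data satisfy~(C1) and~(C2), and their charts are of type~I or~III. The points outside the charts are smooth, because $\{c,e\}=\{2,3\}$.
\end{proof}

\begin{proposition}\label{prop:c}
The terminal varieties of shape~(c) are those of No.~26.
\end{proposition}

\begin{proof}
The chart of $x_1$ is a quotient of $V(x_3x_4+z^p+t^q)$, and similarly for the other $x_i$. So each of $a_1,a_2$ is coprime to each of $a_3,a_4$.

Suppose that the charts of $x_1$ and $x_2$ are of type~I. Then $a_1,a_2$ divide $d=a_1+a_2$, so they are equal and have size $|d|/2$. As they divide $c$ or $e$, we get $a_1=a_2\in\{c,e\}$. By Remark~\ref{rem:types}, the charts of $x_3,x_4$ are then of type~I as well.

By symmetry, if type~III occurs at all, we may therefore assume that it occurs for both $x_1$ and $x_3$. Then $|a_1|=|a_3|=4$, so all sizes are multiples of four. The degree $a_2$ has size four or divides $a_1$. Thus $|d|=8$, although one of $p,q$ is an odd divisor of $|d|$ greater than one. This is a contradiction.

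So $a_1=a_2$ and $a_3=a_4$ belong to $\{c,e\}$, have size $|d|/2$ and generate $K$. This forces $p=q=2$. By Remark~\ref{rem:shapes}~(ii), the element $c-e$ has order two. Hence $K$ is not cyclic, $\{a_1,a_3\}=\{c,e\}$ and $K=\ZZ\oplus\ZZ/2\ZZ$. Rescaling the variables gives the relations of No.~26. Conversely, these data satisfy~(C1) and~(C2), and all their charts are of type~I.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classif}]
A threefold $X$ as in the theorem is birational to the product of the torus and a curve. It has rational singularities, and $H^1(X,\mathcal{O}_X)=0$ by Kawamata--Viehweg vanishing. So the curve, and hence $X$, is rational, and Theorem~\ref{thm:cox} applies. By Proposition~\ref{prop:shapes} and Lemma~\ref{lem:key}, Propositions~\ref{prop:equal} to~\ref{prop:c} cover all cases. They yield the $2+6+37+2+1=47$ rows of the table and show that each row defines a variety with the required properties.

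The variety $X$ is the quotient of a weighted projective complete intersection by an effective action of a group of order $\tau$. B\'ezout's theorem gives
$$
(-\KX)^3 \ = \ \frac{\bigl(\sum_j|w_j|-(r-1)|d|\bigr)^3\,|d|^{r-1}}{\prod_j|w_j|}.
$$
By~(F4), Proposition~\ref{prop:local} and Remark~\ref{rem:shapes}~(iii), the index $\iota(X)$ is the least common multiple of the sizes $|w_j|$ of the non-pure variables and, if $r=2$ and two variables $T_i,T_k$ are pure, of the order of $K/\bangle{w_i,w_k}$. These formulas give the last two columns. No.~1 is the smooth quadric, and all other rows have $\iota(X)>1$.

Finally, consider an isomorphism between two varieties of the table. The automorphism group of a Fano variety is linear algebraic, and the acting two-torus is maximal in it, because the variety is not toric. Since maximal tori are conjugate, we may assume that the isomorphism identifies the acting tori. By Theorem~\ref{thm:cox}~(ii), it then matches the divisors $\div(M_i)$, so the monomials have the same exponents. In the table, different rows with the same exponents have different values of $(-\KX)^3$.

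It remains to compare the members of No.~26. The function $-T_5^2/(T_3T_4)$ takes the values $1,\infty,0,\lambda$ on the divisors of $T_1T_2$, $T_3T_4$, $T_5^2$, $T_6^2$. Only the first two of these are reduced. The components of the first and third have class $1_1$, and those of the second and fourth have class $1_0$. So an isomorphism either preserves the order of the four divisors or exchanges both the first two and the last two. In either case it preserves their cross ratio, and hence $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
\emph{Cox rings.} Cambridge Studies in Advanced Mathematics 144, Cambridge University Press, 2015.

\bibitem{AKN}
G.~Averkov, J.~Kr\"umpelmann, B.~Nill:
Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results.
Adv. Math. 274 (2015), 118--166.

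\bibitem{BaHa}
A.~B\"auerle, J.~Hausen:
On Gorenstein Fano threefolds with an action of a two-dimensional torus.
SIGMA 18 (2022), Paper 088.

\bibitem{BHHN}
B.~Bechtold, J.~Hausen, E.~Huggenberger, M.~Nicolussi:
On terminal Fano 3-folds with 2-torus action.
Int. Math. Res. Not. 2016, no.~5, 1563--1602; arXiv:1412.8153. The numbering of the table follows the arXiv version.

\bibitem{BoBo}
A.~A.~Borisov, L.~A.~Borisov:
Singular toric Fano three-folds.
Mat. Sb. 183 (1992), no.~2, 134--141.

\bibitem{BrHa}
L.~Braun, D.~H\"attig:
Canonical threefold singularities with a torus action of complexity one and $k$-empty polytopes.
arXiv:1807.08022.

\bibitem{Gh}
M.~Ghirlanda:
A canonicity criterion for toric varieties and the classification of canonical 4-simplices.
arXiv:2603.21198.

\bibitem{HaHe}
J.~Hausen, E.~Herppich:
Factorially graded rings of complexity one.
In: \emph{Torsors, \'etale homotopy and applications to rational points}, Cambridge University Press, 2013, 414--428; arXiv:1005.4194.

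\bibitem{HaSu}
J.~Hausen, H.~S\"u{\ss}:
The Cox ring of an algebraic variety with torus action.
Adv. Math. 225 (2010), 977--1012.

\bibitem{Ka}
A.~M.~Kasprzyk:
Toric Fano three-folds with terminal singularities.
Tohoku Math. J. 58 (2006), 101--121.

\bibitem{KoMo}
J.~Koll\'ar, S.~Mori:
\emph{Birational geometry of algebraic varieties.} Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{Mo}
S.~Mori:
On 3-dimensional terminal singularities.
Nagoya Math. J. 98 (1985), 43--66.

\bibitem{MoSt}
D.~R.~Morrison, G.~Stevens:
Terminal quotient singularities in dimensions three and four.
Proc. Amer. Math. Soc. 90 (1984), 15--20.

\bibitem{Ni}
M.~Nicolussi:
\emph{On terminal Fano varieties with a torus action of complexity one.} Dissertation, Universit\"at T\"ubingen, 2017.

\bibitem{Re}
M.~Reid:
Young person's guide to canonical singularities.
In: \emph{Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part~1, Amer. Math. Soc., 1987, 345--414.

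\bibitem{Wh}
G.~K.~White:
Lattice tetrahedra.
Canad. J. Math. 16 (1964), 389--396.

\end{thebibliography}

\end{document}
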